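\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Osh}{\mathcal{O}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ddiv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Embeddings and Kodaira dimension]{On embeddings of central simple algebras and Kodaira dimension}
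\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma_1 \subseteq \Sigma_2$ be central simple algebras whose centres form a finite extension of function fields in characteristic zero. By a theorem of Grieve and Ingalls, $\kappa(\Sigma_1) \leq \kappa(\Sigma_2)$ if this extension is Galois, of degree prime to the index of $\Sigma_1$, and the embedding is effective. We give a short proof, which follows a pluricanonical form through one valuation at a time. It needs neither equivariant resolutions nor Galois cohomology, and it gives an inclusion of canonical rings. The same argument proves the general form of their theorem, for every finite extension of centres, provided that weak ramification is taken to mean that the Riemann-Hurwitz divisor is effective. We show by example that this reading is needed: with the printed definition of weak ramification, the general form is false.
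\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $\kk$ of characteristic zero, a function field $\KK$ over $\kk$ and a central simple $\KK$-algebra $\Sigma$ with Brauer class $\alpha$. At each divisorial place $v$ of $\KK$, the class $\alpha$ has a ramification index $r_v(\alpha)$, see \S\ref{ram:index}. If $X$ is a normal proper model of $\KK$, write $X^{(1)}$ for the set of places $v$ which are given by prime divisors $\mathfrak{p}_v$ of $X$, and put
$$
\Delta_{X,\alpha} := \sum_{v \in X^{(1)}} \left(1 - \frac{1}{r_v(\alpha)}\right)\mathfrak{p}_v, \qquad \K_{X,\alpha} := \K_X + \Delta_{X,\alpha}.
$$
The model $X$ is \emph{b-canonical for $\alpha$} if $\K_{X,\alpha}$ is $\QQ$-Cartier and
\begin{equation}\label{b:canonical}
\K_{W,\alpha} \geq g^* \K_{X,\alpha}
\end{equation}
for every morphism of models $g \colon W \to X$. Such models exist \cite[Theorem 2.30]{C+}. Grieve and Ingalls define the \emph{Kodaira dimension} $\kappa(\Sigma)$ to be the Iitaka dimension of $\K_{X,\alpha}$ on any one of them.

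The purpose of this article is to give a short proof of the main result of \cite{GI}, which compares Kodaira dimensions along an embedding $\Sigma_1 \subseteq \Sigma_2$. We denote the Brauer class of $\Sigma_i$ by $\alpha_i$. When the centres are $\KK \subseteq \FF$, we denote the class of $\FF \otimes_{\KK} \Sigma_1$ by $\alpha'$. The result is announced in the following form.

\begin{theorem}[{\cite[Theorem 1.8]{GI}}]\label{coprime:theorem}
Let $\Sigma_1 \subseteq \Sigma_2$ be central simple algebras whose centres $\KK \subseteq \FF$ are function fields over $\kk$. Assume that:
\begin{enumerate}
\item[(a)] $\FF/\KK$ is Galois and $[\FF:\KK]$ is prime to the index of $\Sigma_1$; and
\item[(b)] the embedding $\FF \otimes_{\KK} \Sigma_1 \subseteq \Sigma_2$ is b-effective, that is, $r_w(\alpha') \leq r_w(\alpha_2)$ for all divisorial places $w$ of $\FF$.
\end{enumerate}
Then $\kappa(\Sigma_1) \leq \kappa(\Sigma_2)$.
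\end{theorem}

In the general form, each of the two hypotheses is replaced by a condition on a single model. Here, and in what follows, $v$ is the place of $\KK$ below a given place $w$ of $\FF$, and $e_{w/v}$ is the ramification index of $\FF/\KK$ at $w$.

\begin{theorem}[{Compare with \cite[Theorem 4.32]{GI}}]\label{general:theorem}
Let $\Sigma_1 \subseteq \Sigma_2$ be central simple algebras whose centres $\KK \subseteq \FF$ are function fields over $\kk$, with $\FF/\KK$ finite. Assume that:
\begin{enumerate}
\item[(a)] some model $Y$ of $\FF$, b-canonical for $\alpha'$, has the property that
\begin{equation}\label{RH:condition}
r_v(\alpha_1) \leq e_{w/v}\, r_w(\alpha') \quad \text{for all $w \in Y^{(1)}$};
\end{equation}
\item[(b)] the embedding $\FF \otimes_{\KK} \Sigma_1 \subseteq \Sigma_2$ is $Z$-effective, that is, $r_w(\alpha') \leq r_w(\alpha_2)$ for all $w \in Z^{(1)}$, for some model $Z$ of $\FF$ which is b-canonical for $\alpha_2$.
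\end{enumerate}
Then $\kappa(\Sigma_1) \leq \kappa(\Sigma_2)$.
\end{theorem}

Theorem \ref{general:theorem} differs from \cite[Theorem 4.32]{GI} in two ways. First, it drops several hypotheses. In \cite{GI}, the extension is Galois with group $\G$, the model $Y$ is projective and $\G$-equivariant, and $Z$ dominates a model which is b-canonical for $\alpha'$.

The second difference is a correction. In place of \eqref{RH:condition}, it is assumed in \cite{GI} that $f \colon Y \to Y/\G$ is \emph{weakly ramified}. This is used only through \cite[Proposition 4.19]{GI}, which asserts that it is equivalent to effectivity of the Riemann-Hurwitz divisor $\K_{Y,\alpha'} - f^*\K_{Y/\G,\alpha_1}$. With $e = e_{w/v}$, the coefficient of this divisor at $w$ is
$$
(e - 1) + \left(1 - \frac{1}{r_w(\alpha')}\right) - e\left(1 - \frac{1}{r_v(\alpha_1)}\right) = \frac{e}{r_v(\alpha_1)} - \frac{1}{r_w(\alpha')}.
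$$
So its effectivity is exactly our condition \eqref{RH:condition}. However, the calculation in \cite{GI} omits the multiplicities in $f^*\mathfrak{p}_v = \sum_{w \mid v} e_{w/v}\,\mathfrak{p}_w$, and the printed definition \cite[Definition 4.17]{GI} asks only that
\begin{equation}\label{printed:condition}
e_{w/v} > 1 \ \text{ or } \ r_w(\alpha') = r_v(\alpha_1), \quad \text{for all $w \in Y^{(1)}$ with $r_v(\alpha_1) > 1$.}
\end{equation}
If $\alpha_1$ has period at most two, then $r_v(\alpha_1) \leq 2$ and \eqref{printed:condition} implies \eqref{RH:condition}, so Theorem \ref{general:theorem} contains the statement as printed. \emph{For every period greater than two, the statement with \eqref{printed:condition} is false}, see Example \ref{weak:example}. Theorem \ref{coprime:theorem} needs no correction.

Let us describe the proof. In \cite{GI}, log canonical divisors are compared along a finite morphism from a model of $\FF$ to a model of $\KK$, and the singularities of the two models have to be controlled together. This is done by means of a branch b-divisor and strong equivariant b-terminal resolutions \cite[Theorem 4.28]{GI}. The ramification indices are compared using Galois cohomology. Our proof uses no morphism from a model of $\FF$ to a model of $\KK$. An element $s$ of degree $m$ in the log canonical ring of a b-canonical model is an $m$-canonical form, and it satisfies
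$$
\ord_v(s) + m \geq m/r_v(\alpha)
$$
at \emph{every} divisorial place $v$ (Lemma \ref{all:places}). On passing from $v$ to $w$, the left hand side is multiplied by $e_{w/v}$ (Lemma \ref{weight:lemma}). These two facts prove Theorem \ref{general:theorem}. Theorem \ref{coprime:theorem} follows because a division algebra remains one after an extension of coprime degree (Lemma \ref{coprime:lemma}). No result of \cite{GI} is used. The Galois hypothesis enters only in Lemma \ref{coprime:lemma}. Example \ref{non:Galois:example} shows that it cannot be removed from Theorem \ref{coprime:theorem}, which answers \cite[Question 1.10]{GI}.

Finally, we indicate where the ingredients come from. The birational geometry of the pairs $(X,\Delta_{X,\alpha})$ was developed in \cite{CI} for surfaces and in \cite{C+} in general. Lemma \ref{all:places} is the usual argument for birational invariance of plurigenera, compare with \cite[Theorem 3.14]{GI}. Lemma \ref{weight:lemma} is the classical Hurwitz formula in logarithmic form, as in the proof of \cite[Proposition 5.20]{KM}, and we borrow the word \emph{weight} from \cite{MN}. The inequality \eqref{RH:condition} is the one by which Campana defines orbifold morphisms \cite{Campana}. The idea of describing a canonical ring by pole conditions at all divisorial places is found in Abramovich's account of Campana's theory \cite[Lecture 2]{Abramovich}. What is added here is the observation that, from this point of view, the theorem of Grieve and Ingalls reduces to a comparison of value groups, together with the two examples.

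\subsection{Notations and conventions}
A \emph{function field} is a finitely generated extension of $\kk$. Algebras are finite dimensional over their centres. \emph{Models} are normal and proper, and morphisms of models induce the identity on the function field. A \emph{place} is the valuation, with value group $\ZZ$, of a prime divisor on some model. Its valuation ring, residue field and completion are $\Osh_v$, $\kk(v)$ and $\KK_v$. The canonical divisors of all models of a given field are taken to be the divisors of one fixed rational top form. In \cite{GI}, condition \eqref{b:canonical} is phrased in terms of b-discrepancies and is imposed only when $\K_{W,\alpha}$ is $\QQ$-Cartier. This is equivalent, since every model is dominated by a smooth one. Numbered references to \cite{GI} are to its revised arXiv version.

\section{Places, division algebras and ramification}

In this section, $\FF/\KK$ is a finite extension of function fields of transcendence degree $n$, and $w$ is a place of $\FF$.

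\subsection{Restriction of places}\label{restriction}
We recall why there is a place below $w$. As $\FF/\KK$ is finite, we have $w|_{\KK} = e_{w/v}\, v$ for a positive integer $e_{w/v}$ and a valuation $v$ with value group $\ZZ$, and the extension $\kk(w)/\kk(v)$ is finite. So there are $x_2,\dots,x_n \in \Osh_v$ whose residues form a transcendence basis over $\kk$ for both $\kk(v)$ and $\kk(w)$. Take a model of $\KK$ on which each $x_i$ defines a morphism to $\PP^1$. The $x_i$ are regular at the generic point of the centre of $v$, and their restrictions to this centre are algebraically independent. Thus the centre is a divisor and $v$ is a place.

\subsection{Ramification indices}\label{ram:index}
Let $\alpha \in \Br(\KK)$ and let $\mathfrak{D}$ be the central division algebra over $\KK_v$ which represents the image of $\alpha$ in $\Br(\KK_v)$. The valuation $v$ has a unique extension to $\mathfrak{D}$ \cite[\S\S 12--13]{Reiner}. The \emph{ramification index} $r_v(\alpha)$ is the positive integer defined by
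$$
v(\mathfrak{D}^{\times}) = \frac{1}{r_v(\alpha)}\,\ZZ .
$$
This is the number denoted by $e_{\mathfrak{p}}(\alpha)$ in \cite{GI}. We also recall, from \cite[\S 13.4]{Pierce}, two properties of the index. After any field extension, the new index divides the old one. After a finite extension of degree prime to the index, it is unchanged.

\begin{lemma}\label{coprime:lemma}
Suppose that $\FF/\KK$ is Galois, of degree prime to $\ind \alpha$, and let $\alpha' \in \Br(\FF)$ be the image of $\alpha$. Then $r_v(\alpha)$ divides $e_{w/v}\, r_w(\alpha')$.
\end{lemma}

\begin{proof}
The degree of $\mathfrak{D}$ divides $\ind \alpha$. The degree $[\FF_w : \KK_v]$ is the order of a decomposition group, and so divides $[\FF:\KK]$. These two degrees are therefore coprime, whence $\FF_w \otimes_{\KK_v} \mathfrak{D}$ is a division algebra. It represents the image of $\alpha'$ in $\Br(\FF_w)$, so $w$ extends to it with value group $\frac{1}{r_w(\alpha')}\ZZ$. By uniqueness, this extension restricts to $e_{w/v}\, v$ on $\mathfrak{D}$. Thus $e_{w/v}/r_v(\alpha) \in \frac{1}{r_w(\alpha')}\ZZ$.
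\end{proof}

\section{Pluricanonical forms, weights and b-canonical models}

\subsection{Weights and the Hurwitz formula}
Let $\KK$ be a function field of transcendence degree $n$ and put $\omega_{\KK} := \bigwedge^n \Omega_{\KK/\kk}$. An \emph{$m$-canonical form}, for $m \geq 1$, is a nonzero element $s \in \omega_{\KK}^{\otimes m}$.

Let $v$ be a place with uniformizer $t$, and let $x_2,\dots,x_n \in \Osh_v$ lift a transcendence basis of $\kk(v)$. In characteristic zero, $dt, dx_2,\dots,dx_n$ is a basis of $\Omega_{\Osh_v/\kk}$. So, writing $dx := dx_2 \wedge \dots \wedge dx_n$ and $s = \phi\,(dt \wedge dx)^{\otimes m}$ with $\phi \in \KK$, the order of $s$ at $v$ is $\ord_v(s) = v(\phi)$. The \emph{weight} of $s$ at $v$ is
$$
\wt_v(s) := \ord_v(s) + m.
$$
If $\FF/\KK$ is finite, then $\omega_{\FF} = \FF \otimes_{\KK} \omega_{\KK}$, and $s$ is also an $m$-canonical form of $\FF$.

\begin{lemma}\label{weight:lemma}
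For every place $w$ of $\FF$, we have $\wt_w(s) = e_{w/v} \wt_v(s)$.
\end{lemma}

\begin{proof}
By \S\ref{restriction}, we may use the same $x_2,\dots,x_n$ for $v$ and for $w$. Put $e = e_{w/v}$ and write $t = u\tau^e$, where $\tau$ is a uniformizer and $u$ is a unit of $\Osh_w$. Then
$$
dt \wedge dx = e u \tau^{e-1}\, d\tau \wedge dx + \tau^e\, du \wedge dx
$$
has order exactly $e-1$ at $w$, since $e \neq 0$ in $\kk$. Hence $\ord_w(s) = e \ord_v(s) + m(e-1)$. Now add $m$ to both sides.
\end{proof}

\subsection{Log canonical rings}
Let $\alpha \in \Br(\KK)$ and let $X$ be a model of $\KK$. If $\K_X = \ddiv_X(\eta)$, then the maps $\phi \mapsto \phi\,\eta^{\otimes m}$ identify
$$
R(X,\alpha) := \bigoplus_{m \geq 0} \mathrm{H}^0\bigl(X, \Osh_X(\lfloor m \K_{X,\alpha} \rfloor)\bigr)
$$
with a graded subring of $\bigoplus_{m \geq 0} \omega_{\KK}^{\otimes m}$. An $m$-canonical form $s$ lies in this subring if and only if $\ddiv_X(s) + m\Delta_{X,\alpha} \geq 0$. Equivalently, the inequality
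\begin{equation}\label{weight:inequality}
\wt_v(s) \geq \frac{m}{r_v(\alpha)}
\end{equation}
holds for all $v \in X^{(1)}$.

The \emph{Iitaka dimension} of $\K_{X,\alpha}$ is $-1$ if $R(X,\alpha) = \kk$. Otherwise, it is the transcendence degree over $\kk$ of the field of degree zero homogeneous fractions of $R(X,\alpha)$. In particular, it cannot decrease along an inclusion of such graded rings.

\begin{lemma}\label{all:places}
If $X$ is b-canonical for $\alpha$, then each $m$-canonical form $s \in R(X,\alpha)$ satisfies \eqref{weight:inequality} at every place $v$ of $\KK$.
\end{lemma}

\begin{proof}
Choose a morphism of models $g \colon W \to X$ with $v \in W^{(1)}$, and write $s = \phi\,\eta^{\otimes m}$. The divisor $\ddiv_X(\phi) + m\K_{X,\alpha}$ is effective and $\QQ$-Cartier, so its pullback is effective. By \eqref{b:canonical},
$$
\ddiv_W(\phi) + m\K_{W,\alpha} \geq g^*\bigl(\ddiv_X(\phi) + m\K_{X,\alpha}\bigr) \geq 0.
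$$
Thus $s \in R(W,\alpha)$, and \eqref{weight:inequality} holds at $v$.
\end{proof}

\section{Embeddings of central simple algebras and Kodaira dimensions}

\subsection{Inclusions of log canonical rings}
One statement handles both the extension of the centre and the embedding over a fixed centre.

\begin{proposition}\label{comparison}
Let $\FF/\KK$ be a finite extension of function fields, $\alpha \in \Br(\KK)$ and $\beta \in \Br(\FF)$. Let $X$ be a model of $\KK$ which is b-canonical for $\alpha$, and let $Y$ be any model of $\FF$. If $r_v(\alpha) \leq e_{w/v}\, r_w(\beta)$ for all $w \in Y^{(1)}$, then
$$
R(X,\alpha) \subseteq R(Y,\beta).
$$
\end{proposition}

\begin{proof}
Let $s \in R(X,\alpha)$ be an $m$-canonical form and let $w \in Y^{(1)}$. By Lemma \ref{weight:lemma}, Lemma \ref{all:places} and the hypothesis, in that order,
\[
\wt_w(s) = e_{w/v} \wt_v(s) \geq \frac{e_{w/v}\, m}{r_v(\alpha)} \geq \frac{m}{r_w(\beta)}. \qedhere
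\]
\end{proof}

The case $\FF = \KK$ and $\beta = \alpha$ shows that all b-canonical models for $\alpha$ have the same ring. So we also recover the fact that $\kappa(\Sigma)$ is well defined.

\begin{proof}[Proof of Theorem \ref{general:theorem} and Theorem \ref{coprime:theorem}]
In the setting of Theorem \ref{general:theorem}, let $X$ be b-canonical for $\alpha_1$. Apply Proposition \ref{comparison} to $\FF/\KK$, using (a), and then to the trivial extension $\FF/\FF$, using (b). We obtain
$$
R(X,\alpha_1) \subseteq R(Y,\alpha') \subseteq R(Z,\alpha_2).
$$
The first ring computes $\kappa(\Sigma_1)$ and the last computes $\kappa(\Sigma_2)$. Hence $\kappa(\Sigma_1) \leq \kappa(\Sigma_2)$.

In the setting of Theorem \ref{coprime:theorem}, let $Y$ and $Z$ be any b-canonical models for $\alpha'$ and $\alpha_2$. Hypothesis (a) of Theorem \ref{general:theorem} holds by Lemma \ref{coprime:lemma}, and hypothesis (b) holds by assumption.
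\end{proof}

\begin{remark}
The existence of b-canonical models is needed only to match the definition of $\kappa(\Sigma)$ in \cite{GI}. One may instead define a ring $R(\alpha)$ by imposing \eqref{weight:inequality} at all places. Under the hypotheses of Theorem \ref{coprime:theorem}, Lemmas \ref{coprime:lemma} and \ref{weight:lemma} alone then give $R(\alpha_1) \subseteq R(\alpha_2)$.
\end{remark}

\subsection{Two examples}
The proofs are now complete, and it remains to justify what was said in the introduction about the hypotheses. We use two standard facts.

First, $r_v(\alpha)$ is the order of the residue of $\alpha$ at $v$, and so divides the period of $\alpha$. For a symbol algebra $(a,b)_r$ of degree $r$, it is the order of the class of $a^{v(b)} b^{-v(a)}$ in $\kk(v)^{\times}/\kk(v)^{\times r}$. See \cite[Chapter 10]{Saltman}.

Second, let $\Theta = \sum d_i D_i$ be a divisor with simple normal crossing support on a smooth surface $X$. Assume that $0 \leq d_i < 1$, and that $d_i + d_j \leq 1$ whenever two distinct components $D_i$ and $D_j$ meet. Then $(X,\Theta)$ is canonical \cite[Corollary 2.31]{KM}. If also $\Theta \leq \Delta_{X,\alpha}$, it follows that
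\begin{equation}\label{canonical:pair}
\K_{W,\alpha} \geq \K_W + g_*^{-1}\Theta \geq g^*(\K_X + \Theta)
\end{equation}
for every morphism of models $g \colon W \to X$.

\begin{example}\label{weak:example}
We show that \eqref{RH:condition} cannot be replaced by \eqref{printed:condition}. Fix $r \geq 3$, an elliptic curve $E$ with origin $O$, and a point $P \in E$ of order $r$. Choose $a \in \kk(E)$ with divisor $rP - rO$. Then $a$ has order $r$ modulo $r$th powers, and $\kk(E)(a^{1/r})$ is the function field of an elliptic curve $E'$, \'etale over $E$. Let $t$ be the coordinate on $\PP^1$ and put
$$
X = E \times \PP^1, \qquad \KK = \kk(X), \qquad b = \frac{t(t-1)}{(t-2)(t-3)}, \qquad \Sigma_1 = (a,b)_r .
$$
The residue formula gives
$$
\Delta_{X,\alpha_1} = \left(1 - \frac{1}{r}\right) \sum_{i=0}^{3} E \times \{i\}.
$$
So $\alpha_1$ has period $r$, and $X$ is b-canonical for $\alpha_1$ by \eqref{canonical:pair}. The class of $\K_{X,\alpha_1}$ is the pullback of a class of degree $2 - 4/r > 0$ on $\PP^1$. Thus $\kappa(\Sigma_1) = 1$.

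Now put $\FF = \KK(a^{1/r}, b^{1/2})$ and $\Sigma_2 = \FF \otimes_{\KK} \Sigma_1$. The extension $\FF/\KK$ is Galois with group $\G = \ZZ/r\ZZ \times \ZZ/2\ZZ$. The normalization of $X$ in $\FF$ is $Y = E' \times C$, where $C$ is the double cover of $\PP^1$ branched at $0,1,2,3$. So $Y$ is an abelian surface with $Y/\G = X$. Since $a$ is an $r$th power in $\FF$, the class $\alpha' = \alpha_2$ is trivial. Hence $Y$ is b-canonical for this class, the embedding is effective on every model of $\FF$, and $\kappa(\Sigma_2) = 0$.

Every prime divisor of $Y$ over the support of $\Delta_{X,\alpha_1}$ has $e_{w/v} = 2$, so \eqref{printed:condition} holds. All of the printed hypotheses of \cite[Theorem 4.32]{GI} are therefore satisfied, with every model of $\FF$ taken to be $Y$. Nevertheless $\kappa(\Sigma_1) > \kappa(\Sigma_2)$. Along these divisors, \eqref{RH:condition} would require that $r \leq 2$.
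\end{example}

\begin{example}\label{non:Galois:example}
We show that Theorem \ref{coprime:theorem} fails without the Galois hypothesis. Let $E$ be an elliptic curve and let $x \colon E \to \PP^1$ be a double cover which is not branched over $1$, $-1$ or $\infty$. Put
$$
X = E \times \PP^1, \qquad \KK = \kk(E)(t), \qquad p = t^3 - 3t - 2x, \qquad \Sigma_1 = (1-x^2,p)_2 .
$$
The cubic $p$ is irreducible over $\kk(E)$, since $x$ has a simple pole. Its discriminant $108(1-x^2)$ has a simple zero. So $1-x^2$ is not a square in $\kk(E)$, nor in any cubic extension of $\kk(E)$. Hence $\alpha_1$ has ramification index two along the zero divisor $D_1$ of $p$ and along $D_2 = E \times \{\infty\}$.

The curve $D_1$ is the fibre product of $x$ with the map $t \mapsto (t^3-3t)/2$, which is branched only over $1$, $-1$ and $\infty$. It is therefore smooth and \'etale over $t = \infty$, so that it meets $D_2$ transversally. Thus \eqref{canonical:pair} holds for $\Theta = \frac{1}{2}(D_1 + D_2)$. As in the proof of Lemma \ref{all:places}, the sections of multiples of $\K_X + \Theta$ satisfy \eqref{weight:inequality}, for $\alpha_1$, at all places. Since
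$$
2(\K_X + \Theta) \sim D_1 - 3D_2 \sim x^*(\infty) \times \PP^1,
$$
we conclude that $\kappa(\Sigma_1) \geq 1$.

Let $\theta$ be a root of $p$ in an algebraic closure of $\kk(E)$, and put $\FF = \kk(E)(\theta)(t)$ and $\Sigma_2 = \FF \otimes_{\KK} \Sigma_1$. Then $[\FF:\KK] = 3$ is prime to the index of $\Sigma_1$, and the embedding is b-effective. The quadratic $p/(t-\theta)$ is a product of two conjugate linear factors over $\FF(\sqrt{1-x^2})$, and so is a norm from this field. Thus $\Sigma_2 \simeq (1-x^2, t-\theta)_2$.

Consider the model $Y = D_1 \times \PP^1$ of $\FF$, with coordinate $t - \theta$ on the second factor. The only components of $\Delta_{Y,\alpha_2}$ which dominate $D_1$ are the sections $0$ and $\infty$. So $\K_{Y,\alpha_2}$ has degree $-2 + \frac{1}{2} + \frac{1}{2} < 0$ on the fibres of $Y \to D_1$, whence $R(Y,\alpha_2) = \kk$. By Proposition \ref{comparison}, the ring of a b-canonical model for $\alpha_2$ is contained in $R(Y,\alpha_2)$. Therefore $\kappa(\Sigma_2) = -1 < \kappa(\Sigma_1)$.
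\end{example}

\begin{thebibliography}{99}

\bibitem{Abramovich}
D.~Abramovich, \emph{Birational geometry for number theorists}, Arithmetic geometry, Clay Math. Proc., vol.~8, Amer. Math. Soc., 2009; arXiv:math/0701105.

\bibitem{Campana}
F.~Campana, \emph{Orbifoldes g\'eom\'etriques sp\'eciales et classification bim\'eromorphe des vari\'et\'es k\"ahl\'eriennes compactes}, J. Inst. Math. Jussieu \textbf{10} (2011), 809--934; arXiv:0705.0737.

\bibitem{C+}
D.~Chan, K.~Chan, L.~de Thanhoffer de V\"olcsey, C.~Ingalls, K.~Jabbusch, S.~J.~Kov\'acs, R.~Kulkarni, B.~Lerner, B.~Nanayakkara, S.~Okawa and M.~Van den Bergh, \emph{The minimal model program for b-log canonical divisors and applications}, Math. Z. \textbf{303} (2023); arXiv:1707.00834.

\bibitem{CI}
D.~Chan and C.~Ingalls, \emph{The minimal model program for orders over surfaces}, Invent. Math. \textbf{161} (2005), 427--452.

\bibitem{GI}
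N.~Grieve and C.~Ingalls, \emph{On the Kodaira dimension of maximal orders}, Adv. Math. \textbf{392} (2021); arXiv:1611.10278.

\bibitem{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics, vol.~134, Cambridge University Press, 1998.

\bibitem{MN}
M.~Musta\c{t}\u{a} and J.~Nicaise, \emph{Weight functions on non-archimedean analytic spaces and the Kontsevich-Soibelman skeleton}, Algebr. Geom. \textbf{2} (2015), 365--404; arXiv:1212.6328.

\bibitem{Pierce}
R.~S.~Pierce, \emph{Associative algebras}, Graduate Texts in Mathematics, vol.~88, Springer, 1982.

\bibitem{Reiner}
I.~Reiner, \emph{Maximal orders}, London Math. Soc. Monographs, New Series, vol.~28, Oxford University Press, 2003.

\bibitem{Saltman}
D.~J.~Saltman, \emph{Lectures on division algebras}, CBMS Regional Conference Series in Mathematics, vol.~94, Amer. Math. Soc., 1999.

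\end{thebibliography}

\end{document}
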